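\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{The Extensions of Real Linear Arithmetic\\ That Finite Automata Can Represent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite automata decide linear arithmetic over the reals by reading the digits of numbers. This paper determines what the method can represent when numbers are encoded in an arbitrary way, by infinite words or infinite trees, subject only to addition and order being recognizable. Trees give nothing more than words, and every encoding by words is equivalent to a numeration system built from two Pisot numbers. This yields an explicit list of all maximal automatic extensions of real linear arithmetic. Those that contain the integers correspond to pairs of Pisot numbers, up to common powers. The others include an infinite family that cannot be obtained from weights that are sums of geometric sequences.
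\end{abstract}

\section{Introduction}

A decision procedure based on finite automata starts with a choice of encoding. Once the elements of a structure are written as words or trees in such a way that its basic relations are recognizable, the theorems of B\"uchi~\cite{Buc62} and Rabin~\cite{Rab69} turn every first-order formula into an automaton. For the theory $\langle\R,\Z,+,\le\rangle$, the usual choice is the expansion in an integer base~\cite{BBR97,BRW98}. Boigelot, Jodogne and Wolper~\cite{BJW} made this approach practical by showing that it only requires weak deterministic automata.

The encoding also determines which relations can be added to the theory. Base~2 recognizes the powers of~2 and base~3 those of~3, whereas the sets recognizable in every integer base are just those definable in $\langle\R,\Z,+,\le\rangle$~\cite{BBB10,BBL09}. Any Pisot number can serve as a base~\cite{Fro92,CLR15}. Ostrowski numeration handles $\Z$ together with $a\Z$ when $a$ is quadratic~\cite{Hie16}, and another encoding provides multiplication by the constants of a quadratic field~\cite{Gao21}.

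One would like to know where this list ends. The general notion of an automatic presentation~\cite{BG04} does not require an encoding to have digits or to be continuous. A number may have uncountably many codes, and the codes may be trees. The known limitations concern either special encodings or individual structures. Berend and Frougny~\cite{BF94} proved that, among expansions in a real base, only the Pisot bases allow normalization by a finite automaton over every digit set. Abu Zaid, Gr\"adel and Kaiser~\cite{AGK12} proved that no encoding by infinite words handles the field of reals; see also~\cite{AGKP14}. These results do not say which extensions of linear arithmetic \emph{can} be represented.

This paper answers that question. We show that it is enough to consider encodings of the form
\[
x=\sum_{k\ge0}a_k\,g_k+\sum_{k\ge0}b_k\,\gamma^{-k},
\]
in which the digits are bounded, the first sum is finite, and $a_k$ and $b_k$ are read together. Here $\gamma$ is a Pisot number. The weights $g_k$ lie in $\Q(\gamma)$ and satisfy the recurrence of a second Pisot number $\beta$, up to a multiple of $\gamma^{-k}$. Once a unit is fixed, every encoding by words recognizes exactly the same relations as one of these systems, and every encoding by trees is subsumed by one. We also prove that each system is maximal, and determine when two of them are equivalent.

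When $\Z$ is recognizable, $g_k$ can be taken to be the trace of $\beta^k$. In general the list is longer than one might guess. For $\beta=\gamma=(3+\sqrt5)/2$, the weights $\beta^k+ck\beta^{-k}$ give a different maximal theory for each $c\in\Q(\sqrt5)$.

The main difficulty is to find digits in an encoding that is not assumed to have any. We cut all codes at a position $n$ and compare the numbers obtained by varying the part before the cut with those obtained by varying the part after it. These two kinds of sets behave almost like complementary subgroups of $\R$. Moving the cut by one letter then produces a digit, and loops in the language of digits produce sequences whose subset sums can be computed by an automaton. The order forces these sequences to be nearly geometric. Trees are reduced to words by showing that the information in a code is concentrated on two branches.

Several ingredients come from earlier work. The use of small sumsets in the study of automatic groups is due to Tsankov~\cite{Tsa11}, and we use Ruzsa's covering argument~\cite{Ruz99}. The technique of mixing the blocks of two infinite words is taken from~\cite{KRB08}, and the idea of playing a linear order against words with equal ends is taken from~\cite{AGK12}. The Pisot property is obtained from a theorem of Akiyama and Komornik~\cite{AK13}.

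\section{Automata-Theoretic and Algebraic Background}

\subsection{Presentations of the Reals}

Words are infinite unless they are called finite, and finite words are identified with infinite ones by padding. A tree is a labelling of $\{0,1\}^*$ by a finite alphabet. A set of words or trees is \emph{regular} if it is accepted by a B\"uchi automaton or a parity tree automaton, respectively. Tuples are read as single words or trees over the product alphabet. We use the following classical facts~\cite{Tho90}.
\begin{itemize}
\item The regular sets are those definable in monadic second-order logic. In particular, a relation with a first-order definition in terms of regular relations is regular.
\item A nonempty regular set has an element whose singleton is regular. For words, this means an ultimately periodic element.
\item Every B\"uchi automaton has a morphism $\varphi$ from nonempty finite words to a finite semigroup such that acceptance of $u_0u_1\cdots$ depends only on $\varphi(u_0),\varphi(u_1),\ldots$. The value $\varphi(u)$ records which pairs of states are joined by $u$, and which are joined through an accepting state. This fact therefore also holds over infinite alphabets.
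\end{itemize}

\begin{definition}
Let $L$ be a regular set of words or trees and $\nu:L\to\R$ a surjection. The elements of $\nu^{-1}(x)$ are the \emph{codes} of $x$. A relation on $\R$ is \emph{$\nu$-regular} if the set of all tuples of codes of its elements is regular. The map $\nu$ is a \emph{word presentation} or a \emph{tree presentation} if the order, the graph of addition and $\{1\}$ are $\nu$-regular. Two presentations are \emph{equivalent} if they have the same regular relations.
\end{definition}

This notion of equivalence was studied for finite words in~\cite{Bar06}. An expansion of $\langle\R,+,\le,1\rangle$ is \emph{word-automatic} or \emph{tree-automatic} if all its relations are regular in one presentation of that kind. A number is regular if its singleton is.

The condition on $\{1\}$ merely fixes a unit. Without it, the codes of positive numbers still form a nonempty regular set, so some $e>0$ is regular and $\nu$ can be replaced by $\nu/e$. We may also assume that every word or tree is a code, since giving the value $0$ to those outside $L$ yields an equivalent presentation.

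\subsection{Positions and Sequences}

Fix a word presentation $\nu$. We encode a \emph{position} $n\in\N$ by $0^n10^\omega$, and speak of regular relations between reals, words and positions. A sequence of reals $(f_n)$ is regular if the relation $x=f_n$ is, and a family of sets $(X_n)$ is regular if the relation $x\in X_n$ is. Minima, suprema and limits have first-order definitions, so they preserve regularity.

\begin{lemma}\label{pump}
\begin{enumerate}
\item[(a)] A regular set of positions is ultimately periodic, and a regular function $f$ from positions to positions satisfies $f(n)\le n+c$ for some $c$.
\item[(b)] Suppose that a regular relation relates every position to some word. There is $p\ge1$ such that, for every large $r$, there are finite words $u,v$ with $|v|=p$ and an ultimately periodic word $z$ for which $r+pk$ is related to $uv^kz$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

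\begin{proof}
Part (a) is the usual pumping lemma. For (b), let the automaton have $s$ states, and put $p=s!$. For $r>s$, take an accepting run on $r$ and an ultimately periodic word. It has a loop within its first $s$ letters. The length of this loop divides $p$, and the loop can be repeated.
\end{proof}

Grouping the letters of codes into blocks of length $p$ gives an equivalent presentation $\nu^{(p)}$, whose position $k$ corresponds to position $pk$ of $\nu$. We write $S$ for the shift on sequences, $(Sf)_k=f_{k+1}$.

\begin{definition}
A sequence of reals $f$ is \emph{additive with pace $p$} if the map $a\mapsto\sum_k a_kf_k$, defined on finitely supported words over $\{0,1\}$, is $\nu^{(p)}$-regular.
\end{definition}

Such a sequence is $\nu^{(p)}$-regular. By adding and subtracting, the same map is regular over every digit set $\{-m,\ldots,m\}$. If $\sum|f_k|<\infty$, taking limits extends it to a regular map on all words over these digits. The additive sequences with pace $p$ form a $\Q$-vector space closed under $S$. A subsequence $(f_{r+jk})_k$ is additive with pace $jp$.

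\subsection{Pisot Numbers}

A \emph{Pisot number} is a real algebraic integer $\theta>1$ whose other conjugates have modulus less than~$1$. Its powers are Pisot numbers, and $\Q(\theta^p)=\Q(\theta)$ since no other conjugate has $p$-th power $\theta^p$.

Akiyama and Komornik~\cite[Theorem 1.1]{AK13} proved the following for real $\theta>1$ and integer $m\ge1$. The set of finite sums $\sum_k a_k\theta^k$ with integers $|a_k|\le m$ has no accumulation point in $\R$ if and only if $\theta$ is a Pisot number or $\theta\ge m+1$. This gives a variant of the theorem of~\cite{BF94}.

\begin{lemma}\label{criterion}
Let $\theta>1$. Suppose that, for every $m$, the finite words $a$ over $\{-m,\ldots,m\}$ with $\sum_k a_k\theta^k>0$ form a regular language. Then $\theta$ is a Pisot number.
\end{lemma}

\begin{proof}
Fix $m\ge\theta$ and $B\ge1$, and take $m'\ge mB$. The finite sums $t=\sum_{i=1}^n b_i\theta^{-i}$ with $|b_i|\le m'$ are dense in $[-B,B]$. Consider a deterministic automaton for the language with bound $m'$, reading the most significant digit first. If two words have values $y<y'$ in $[-B,B]$, choose $t$ with $y+t<0<y'+t$. Appending $b_1\cdots b_n$ separates the two words, so they lead to different states. Thus only finitely many sums with digits bounded by $m$ lie in $[-B,B]$, and the quoted theorem applies.
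\end{proof}

\section{Representing Reals with Two Pisot Numbers}

In this section we define the encodings that occur in the classification, state the main theorem, and prove its easy direction.

\begin{definition}
A \emph{Pisot system} $(\beta,\gamma,g)$ consists of Pisot numbers $\beta,\gamma$ and an unbounded sequence $g$ in $\Q(\gamma)$ such that
\begin{equation}\label{rec}
(P(S)g)_k=c\,\gamma^{-k}\qquad(k\ge0),
\end{equation}
where $P$ is the minimal polynomial of $\beta$ over $\Q$ and $c\in\Q(\gamma)$. We identify the system with the encoding
\[
\rho(a,b)=\sum_{k\ge0}a_kg_k+\sum_{k\ge0}b_k\gamma^{-k},
\]
where $a,b$ are words over $\{-m,\ldots,m\}$, the word $a$ has finite support, and $m$ is large enough for $\rho$ to be onto.
\end{definition}

The sequence $g$ is annihilated by $(S-\gamma^{-1})P(S)$ and is unbounded. Hence $g_k=\alpha\beta^k+O(\eta^k)$ with $\alpha\ne0$ and $\eta<1$. Greedy expansion in base $\beta$ then brings the first sum within a bounded distance of any given real, and the second sum covers the remainder. So a suitable $m$ exists.

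For example, $(\gamma,\gamma,(\gamma^k))$ is the expansion in base $\gamma$ folded at the radix point, as in~\cite{FS99}. For an integer $\gamma$ it recognizes every set represented by a Real Vector Automaton of~\cite{BJW} in that base. Indeed, the language of such an automaton is a finite union of products of an integer part and a fractional part, and the former can be reversed. Another example, for any $\beta$ and $\gamma$, is given by the integer weights $g_k=\Tr(\beta^k)$, where the trace is taken from $\Q(\beta)$ to $\Q$.

\begin{theorem}\label{main}
\begin{enumerate}
\item Every Pisot system is a word presentation.
\item Every word presentation is equivalent to a Pisot system.
\item For every tree presentation, there is a Pisot system in which all its regular relations are regular.
\item If $\Z$ is regular in the given presentation, the system in \textup{(2)} or \textup{(3)} can be chosen with $g_k=\Tr(\beta^k)$.
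\end{enumerate}
\end{theorem}

Part (1), and the fact that the choice of $m$ is irrelevant, follow by applying the next lemma to digitwise sums and differences. Its proof combines two instances of the classical carry construction for Pisot numbers~\cite{Fro92,BH97,CCDO24}.

\begin{lemma}\label{sign}
Let $\rho$ be a Pisot system, $m\ge1$, and $\Delta\subseteq\Q(\gamma)$ finite. The condition $\rho(a,b)\ge0$ is regular, for $a$ finitely supported over $\{-m,\ldots,m\}$ and $b\in\Delta^\omega$.
\end{lemma}

\begin{proof}
Suppose first that $a=0$. Put $y_k=\sum_{i\le k}b_i\gamma^{k-i}$, so that $y_{k+1}=\gamma y_k+b_{k+1}$, and let $B=\max_{e\in\Delta}|e|/(\gamma-1)$. Once $y_k$ leaves $[-B,B]$ it stays on the same side, and $\rho(0,b)<0$ exactly when some $y_k<-B$. The $y_k$ have a common denominator and their other conjugates are uniformly bounded. They therefore take finitely many values in $[-B,B]$, and an automaton can follow them.

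In general, put $z_k=\sum_{i\ge k}a_i\beta^{i-k}$, so that $z_k=\beta z_{k+1}+a_k$ and $\rho(a,b)=\alpha z_0+O(1)$. Choose $B'\ge m/(\beta-1)$ so large that $\rho(a,b)$ has the sign of $\alpha z_0$ whenever $|z_0|>B'$. Replace the values outside $[-B',B']$ by $\pm\infty$. As before, $(z_k)$ then ranges over a finite set. It is the unique finitely supported solution of a local rule, so it is a regular function of $a$. This settles the case $z_0=\pm\infty$.

Otherwise all $z_k$ are finite. Write $z_k=Z_k(\beta)$ with $Z_k\in\Z[t]$ of degree less than $\deg P$. Then $tZ_{k+1}+a_k=Z_k+q_kP$ for an integer $q_k$ determined by $z_{k+1}$. Hence $\sum a_kt^k=Z_0+P\sum q_kt^k$, and (\ref{rec}) gives
\[
\rho(a,b)=(Z_0(S)g)_0+\sum_k(cq_k+b_k)\gamma^{-k}.
\]
The first term ranges over a finite subset of $\Q(\gamma)$ and can be added to the digit of index~$0$. We are back in the first case.
\end{proof}

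Let $V(\rho)$ be the $\Q$-vector space spanned by the shifts of $g$ and the sequences $(e\gamma^{-k})$ with $e\in\Q(\gamma)$. It is finite-dimensional, closed under $S$, and annihilated by $(S-\gamma^{-1})P(S)$. By Lemma~\ref{sign}, its elements are additive for $\rho$ with pace~$1$.

\begin{lemma}\label{seq}
The regular numbers of a Pisot system $\rho$ are the elements of $\Q(\gamma)$. If $f$ is a $\rho$-regular sequence, there is $p\ge1$ such that, for every large $r$,
\[
f_{r+pk}=e+h_{pk}\qquad(k\ge0)
\]
with $e\in\Q(\gamma)$ and $h\in V(\rho)$. If $f$ is bounded, one can take $h_k=e'\gamma^{-k}$ with $e'\in\Q(\gamma)$.
\end{lemma}

\begin{proof}
A regular number has an ultimately periodic code, so it lies in $\Q(\gamma)$. The converse follows from Lemma~\ref{sign}.

By Lemma~\ref{pump}(b), $f_{r+pk}$ has a code $uv^kz$. Its value has the form $e_0+\sum_{i<k}h'_{pi}+h''_{pk}$, with $e_0\in\Q(\gamma)$ and $h',h''\in V(\rho)$. The operator $S^p-1$ is injective on $V(\rho)$, hence onto, so the sum telescopes to the required form. If $f$ is bounded, enlarge the digit set and use only codes with $a=0$.
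\end{proof}

The next lemma is the means by which we identify an unknown presentation.

\begin{lemma}\label{identify}
Let $\nu$ be a word presentation and $\rho=(\beta,\gamma,g)$ a Pisot system. If $g$ and $(\gamma^{-k})$ are additive for $\nu$ with the same pace, then $\nu$ and $\rho$ are equivalent.
\end{lemma}

\begin{proof}
If the pace is $p$, the relation $\nu^{(p)}(w)=\rho(a,b)$ is regular. Both maps are onto, so this relation translates regular relations in both directions.
\end{proof}

\section{From Trees to Words}

The aim of this section is the following result, which reduces part (3) of Theorem~\ref{main} to part~(2).

\begin{theorem}\label{trees}
For every tree presentation $\nu$, there is a word presentation in which every $\nu$-regular relation is regular.
\end{theorem}

\subsection{Functions That Ignore Finite Changes}

We first show that the behavior of a word at infinity can only carry a bounded amount of ordered information. The lemma will be used again in Section~\ref{digits}.

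\begin{lemma}\label{tail}
Let $f$ be a real-valued function on a set of words over a possibly infinite alphabet. Suppose that a finite-state B\"uchi automaton recognizes the relation $f(w)<f(w')$. Then there is a constant $K$ with the following property. If $W=W_0\times W_1\times\cdots$ is contained in the domain of $f$, and $f$ is invariant on $W$ under changes of finitely many letters, then $f$ takes at most $K$ values on $W$.
\end{lemma}

\begin{proof}
Let $K$ be the size of the semigroup of the automaton, and suppose that $K+1$ words of $W$ have distinct values. By Ramsey's theorem, we can cut them at common positions into blocks $0,1,2,\ldots$ so that, for each ordered pair of these words, equal or not, all blocks after block $0$ have the same idempotent image. There are two of the words, with $f(w)<f(w')$, such that $(w,w)$ and $(w',w')$ have the same idempotent $e$. Let $a$ be the idempotent of $(w,w')$, and $s$ the image of block $0$ of $(w,w)$.

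For $X\subseteq J=\{1,2,\ldots\}$, let $w_X\in W$ take its blocks from $w'$ at the indices in $X$ and from $w$ elsewhere. Put $F(X)=f(w_X)$, and let $I$ be the set of even elements of $J$. We have $F(\emptyset)<F(J)$ and $F(I)=F(I\cup\{1\})$. Thus one of the pairs $(w_\emptyset,w_I)$ and $(w_{I\cup\{1\}},w_J)$ is accepted. After adjacent blocks of image $e$ are merged, both pairs have the sequence of images
\[
s,e,a,e,a,\ldots.
\]
The same sequence arises from $(w_X,w_Y)$ whenever $X\subseteq Y\subseteq I$ and $Y\setminus X$ is infinite. Hence $F(X)<F(Y)$ in that case.

By invariance, $F(X)<F(Y)$ holds for all $X,Y\subseteq I$ with $X\setminus Y$ finite and $Y\setminus X$ infinite. The subsets of $I$ contain a chain of length $\omega_1$ for this relation. This is a contradiction, since $\R$ has no strictly increasing sequence of length $\omega_1$.
\end{proof}

\subsection{Two Branches Suffice}

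A \emph{context} $C$ at a node $v$ labels all nodes outside the subtree rooted at $v$, and $C[t]$ is obtained by inserting the tree $t$ there. For a regular set $R$, the set $\{t:C[t]\in R\}$ is the union of the languages of those states that can be assigned to $v$ by a run that is accepting on $C$. It is therefore regular, and only finitely many such sets occur as $C$ and $v$ vary.

\begin{proof}[Proof of Theorem~\ref{trees}]
Assume that every tree is a code. For a context $C$, let $X_C$ be the set of all values $\nu(C[t])$. Call a node \emph{active} if $X_C$ is infinite for some context $C$ at that node. A set of reals is infinite exactly when it is unbounded or has arbitrarily small nonzero differences. Thus the active nodes are definable and form a regular language. This language is closed under prefixes.

Let $C,C'$ be contexts at incomparable nodes $v,v'$, and consider the regular condition
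\[
|\nu(C[t_1])-\nu(C[t_2])|<|\nu(C'[t'_1])-\nu(C'[t'_2])|.
\]
In this quadruple of trees, the subtree at $v$ depends only on $(t_1,t_2)$, and the context at $v$ only on $(t'_1,t'_2)$. The distances occurring in $X_{C'}$ therefore cut the set of distances occurring in $X_C$ in only finitely many ways. So $X_C$ and $X_{C'}$ cannot both be unbounded, nor can both have arbitrarily small nonzero differences.

It follows that no three active nodes are pairwise incomparable. The active nodes thus form at most two paths. Each path is the set of active nodes comparable with some node, so it is regular. Fix two ultimately periodic branches that contain all active nodes, and call the maximal subtrees disjoint from them \emph{side trees}.

Write $t\sim_Ct'$ if $\nu(C[t])=\nu(C[t'])$. There are finitely many of these equivalence relations, and they are regular. Let $\sim$ be the intersection of those that have finite index. Replacing one side tree by a $\sim$-equivalent tree preserves the value, because its root is not active. Choose a representative with regular singleton in each class of $\sim$. This can be done one class at a time, since the complement of the classes already represented is regular. Let $\bar w$ be obtained from $w$ by replacing every side tree by its representative. The map $w\mapsto\bar w$ is regular. We call its values \emph{reduced} trees.

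Infinitely many replacements may change the value, and we use Lemma~\ref{tail} to control this. View a tree as a word whose $n$-th letter consists of the labels of the branch nodes at depth $n$, the directions of the branches, and the side trees attached there. A tree automaton is simulated on these words by a finite-state B\"uchi automaton. The latter guesses the states on the two branches, checks that each side tree is accepted from the state it receives, and checks the two parity conditions.

For a reduced tree $r$, the trees $w$ with $\bar w=r$ form a product set on which $\nu$ is invariant under finite changes. They therefore have at most $K$ values, with $K$ independent of $r$. For $1\le j\le K$, let $\nu'(j,r)$ be the $j$-th smallest of these values, or the largest if there are fewer than $j$.

The map $\nu'$ is onto, and each function $r\mapsto\nu'(j,r)$ is $\nu$-regular. Reduced trees are words over a finite alphabet, and by the simulation above a regular relation between reduced trees is a regular relation between these words. After storing $j$ in the first letter, $\nu'$ is the required word presentation.
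\end{proof}

\section{Recovering Digits from an Arbitrary Presentation}\label{digits}

In this section $\nu:\Sigma^\omega\to\R$ is any word presentation. We prove the following.

\begin{theorem}\label{additive}
There is an unbounded additive sequence. There is also an additive sequence with nonzero terms that tends to $0$.
\end{theorem}

For a set $X$ of reals, $jX$ denotes the sum $X+\cdots+X$ of $j$ copies. We write $x_n\asymp y_n$ if the ratio lies between two positive constants for large $n$.

\subsection{Heads and Tails}

The \emph{head sets} and the \emph{tail sets} of level $n$ are, respectively,
\[
H_n(v)=\{\nu(uv):u\in\Sigma^n\}\quad(v\in\Sigma^\omega),\qquad
T_n(u)=\{\nu(uv):v\in\Sigma^\omega\}\quad(u\in\Sigma^n).
\]
A family $(X_n)$ is a \emph{head family} if each $X_n$ is covered by a bounded number of head sets of level $n$. \emph{Tail families} are defined likewise. Put $N_n=\max_v|H_n(v)|$, so that a head family satisfies $|X_n|=O(N_n)$.

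A head set of level $n+1$ is a union of $|\Sigma|$ head sets of level $n$, and a tail set of level $n+1$ is contained in one of level $n$. Hence $N_{n+1}\le|\Sigma|N_n$, and both kinds of families are preserved by replacing $X_n$ with $X_{n+1}$. The next lemma shows that they are also closed under sums and differences.

\begin{lemma}\label{splice}
There is a constant $s$ such that, at every level,
\begin{enumerate}
\item[(a)] the sum or difference of two head sets is covered by $s$ head sets, and likewise for tail sets;
\item[(b)] a head set and a tail set have at most $s$ common elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an automaton for addition or subtraction, and fix $v,v'$. For each state $q$ from which some triple $(v,v',v'')$ is accepted, fix one such word $v''=v_q$. Let $u''v''$ code the result of the operation on $uv$ and $u'v'$, and let $q$ be the state of an accepting run after $n$ letters. Then $u''v_q$ also codes the result, which thus lies in $H_n(v_q)$. For tail sets, fix one prefix for each state instead.

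(b) Let $x\in H_n(v)\cap T_n(u)$, say $x=\nu(u_xv)=\nu(uv_x)$. Record the state after $n$ letters in an accepting run of an automaton for equality on this pair. If $x$ and $y$ give the same state, then $(u_xv,uv_y)$ is accepted, so $x=y$.
\end{proof}

\begin{lemma}\label{split}
There are a regular head family $(A_n)$ and a regular tail family $(Y_n)$ such that
\begin{enumerate}
\item[(a)] $0,1\in A_n=-A_n\subseteq A_{n+1}$, $|A_n|\ge N_n$, and $\bigcup_nA_n$ is dense in $\R$;
\item[(b)] $0\in Y_n$ and $A_n+Y_n=\R$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a word $t$, let $U(t)$ be the set of values of the words that differ from $t$ in finitely many letters. Some $U(t)$ is unbounded. Otherwise $t\mapsto\sup\{|x|:x\in U(t)\}$ would be a regular function with infinite range that is invariant under finite changes, contrary to Lemma~\ref{tail}.

Moreover, some $U(t)\cap[0,1]$ is infinite. Otherwise, let $f_j(t)$ be its $j$-th smallest element, or $0$ if there is none. Each $f_j$ has finite range by Lemma~\ref{tail}, and these countably many ranges cover $[0,1]$, which is impossible. Both properties of $t$ are regular, so they have ultimately periodic witnesses.

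The size of $H_n(v)$ depends only on $n$ and on the set of states from which the automaton for equality accepts $(v,v)$. Each set of states that occurs is realized by an ultimately periodic $v$. Let $\Theta$ be a finite, suffix-closed set of ultimately periodic words that contains one such $v$ for each set of states, the two witnesses, and codes of $0$ and $1$. Put
\[
B_n=\bigcup_{v\in\Theta}H_n(v),\qquad E_n=B_n-B_n,\qquad E=\bigcup_nE_n,\qquad D=2E.
\]
Then $(E_n)$ is an increasing regular head family with $|E_n|\ge N_n$. The set $D$ is symmetric and unbounded, and it has arbitrarily small nonzero elements.

Suppose that $X\subseteq4E$ is finite and that the translates $x+E$, for $x\in X$, are pairwise disjoint. For large $n$ we have $|X|\,|E_n|\le|5E_n|=O(N_n)$, so the size of $X$ is bounded. A set $X$ of maximal size satisfies $4E\subseteq X+E-E$, that is,
\begin{equation}\label{cover}
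D+D\subseteq X+D.
\end{equation}

We claim that some $kD$ is dense. This belongs to the classical theory of approximate subgroups~\cite{Sch73}, and the proof is short. Let $R=\max_{x\in X}|x|$ and choose $d\in D$ with $d>R$. By (\ref{cover}), for each $y\in D$ there is an element of $D$ within $R$ of $y+d$. Hence $D$ has bounded gaps.

Next, $4D\subseteq3X+D$. Choose $\eta>0$ such that every element of the finite set $3X$ at distance less than $\eta$ from $D$ lies in the closure of $D$. Then $4D\cap(-\eta,\eta)$ lies in the closure $G$ of $2D$, so $(G+G)\cap(-\eta,\eta)\subseteq G$. Thus $G$ contains all multiples in $(-\eta,\eta)$ of arbitrarily small nonzero numbers, and so it contains that interval. Together with the bounded gaps, this proves the claim. The family $A'_n=(2k)E_n$ satisfies (a).

To obtain (b), let $n$ be a position and $w=uv$ a word with $|u|=n$. Choose $y_1,y_2,\ldots$ successively, taking for $y_j$ the least element of $H_n(v)$ outside $\{y_1,\ldots,y_{j-1}\}+2A'_n$. The sets $y_j+A'_n$ are disjoint and lie in $H_n(v)+A'_n$. By Lemma~\ref{splice}(a), this last set has $O(N_n)$ elements, uniformly in $v$. So the process stops after at most $K$ steps, for a constant $K$. Give the unused $y_j$, $j\le K$, the value $0$.

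Each $y_j$ is a regular function of $(n,w)$ that does not depend on $u$. We may therefore fix $u$, and then the first $n$ letters of the input $(n,w)$ are fixed. As in Lemma~\ref{splice}(a), one prefix for each state of an automaton for $y_j$ suffices to code all its values. Hence
\[
Y_n=\{0\}\cup\{y_j(n,w):j\le K,\ w\in\Sigma^\omega\}
\]
is a regular tail family. Every real lies in some $H_n(v)$, hence in $Y_n+2A'_n$. We take $A_n=2A'_n$.
\end{proof}

\subsection{Scales}

Let $M_n=\max A_n$, and let $\delta_n$ be the least distance between distinct elements of $A_n$. By density, for every $n$ there is $n'$ such that $M_{n'}\ge2M_n$, $\delta_{n'}\le\delta_n/2$, and every point of $[-M_n,M_n]$ is within $\delta_n$ of $A_{n'}$. The least such $n'$ is a regular function of $n$. By Lemma~\ref{pump}(a), we can take $n'=n+c$ for a constant $c$.

In particular, $M_n$, $1/\delta_n$ and $|A_n\cap[0,1]|$ grow at least exponentially. We also have $|A_n|/3\le M_n/\delta_n\le|A_{n+c}|$, whence
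\begin{equation}\label{size}
M_n/\delta_n\asymp|A_n|\asymp N_n.
\end{equation}
The ratios $M_{n+1}/M_n$ and $\delta_n/\delta_{n+1}$ are at least $1$, and by (\ref{size}) their product is bounded. So both are bounded. These estimates carry over to all regular sequences.

\begin{lemma}\label{ratios}
An unbounded regular sequence $f$ has a subsequence $f'_k=\pm f_{r+jk}$, with a fixed sign, whose terms are positive and satisfy $2\le f'_{k+1}/f'_k\le C$ for some $C$. A regular sequence with nonzero terms that tends to $0$ has such a subsequence with $2\le f'_k/f'_{k+1}\le C$.
\end{lemma}

\begin{proof}
In the first case put $m_n=\max_{i\le n}|f_i|$. Lemma~\ref{pump}(a) gives $c'$ with $m_n\le M_{n+c'}$ and $M_n\le m_{n+c'}$, so $m_n\asymp M_n$. For one choice of sign, the regular set $\{n:\pm f_n=m_n\}$ is infinite and thus contains an arithmetic progression. A subprogression with a large enough difference has the required ratios. In the second case, use $\max_{i\ge n}|f_i|$ and $\delta_n$ in the same way.
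\end{proof}

\subsection{Digits and Loops}

\begin{proof}[Proof of Theorem~\ref{additive}]
Let $A=\bigcup_nA_n$ and $x\in A$. Put $h_n(x)=x$ if $x\in A_n$. Otherwise let $h_n(x)$ be the least $h\in A_n$ with $x-h\in Y_n$. Put also $h_{-1}(x)=0$. The difference $h_n(x)-h_{n-1}(x)$ lies in $D_n$, where
\[
D_0=A_0,\qquad D_n=(A_n-A_{n-1})\cap(Y_{n-1}-Y_n)\quad(n\ge1).
\]
By Lemma~\ref{splice}, the sets $D_n$ have bounded size. Let $d_i(n)$ be the $i$-th smallest element of $D_n$, or $0$ if there is none.

Let $\ell$ be least with $x\in A_\ell$. Define the finite word $w(x)=i_0\cdots i_\ell$ by taking for $i_n$ the rank of $h_n(x)-h_{n-1}(x)$ in $D_n$. For any finite word $w$ over these ranks, put $[w]_m=\sum_jd_{w_j}(m+j)$. Then $x=[w(x)]_0$. The map $x\mapsto w(x)$ is thus a regular bijection from $A$ onto a regular language $W$. It maps $A_n$ onto the words of $W$ of length at most $n+1$.

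Suppose that $u\{v,v'\}^*z\subseteq W$ with $|v|=|v'|=p\ge1$, and put
\[
f_k=[v']_{|u|+pk}-[v]_{|u|+pk}.
\]
For a nonempty finite $X\subseteq\N$ with maximum $n$, we have
\begin{equation}\label{loops}
\sum_{k\in X}f_k=[uv_0\cdots v_nz]_0-[uv^{n+1}z]_0,
\end{equation}
where $v_k=v'$ for $k\in X$ and $v_k=v$ otherwise. Both words are regular functions of the set of positions $\{pk:k\in X\}$, and evaluation on $W$ is regular. So $f$ is additive with pace $p$. If $v\ne v'$, its terms are nonzero, because distinct words of $W$ have distinct values.

The regular language $w(A\cap[0,1])$ has exponential growth. A trim deterministic automaton for it therefore has a state with two distinct loops of equal length. For these loops all the sums (\ref{loops}) lie in $[-1,1]$, so $f_k\to0$. This gives the second sequence.

For the first, let $\lambda>1$ be the spectral radius of the adjacency matrix of a trim deterministic automaton for $W$. We have $|A_n|=O(\lambda_1^n)$ for every $\lambda_1>\lambda$. Since $M_n$ grows exponentially, (\ref{size}) gives $1/\delta_n=O(\mu^n)$ for some $1<\mu<\lambda$. The $p$-th root of the trace of the $p$-th power of the matrix has upper limit $\lambda$. So, for some $p$, some state has a set $\Lambda$ of more than $\mu^p$ loops of length $p$.

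Choose $u,z$ with $u\Lambda^*z\subseteq W$. The $|\Lambda|^k$ words of $u\Lambda^kz$ have distinct values in $A_{pk+|uz|}$. Two of these values are at distance at least $(|\Lambda|^k-1)\,\delta_{pk+|uz|}$, which grows exponentially with $k$. If the sequences $f$ attached to the pairs $v,v'\in\Lambda$ were all bounded, this distance would be $O(k)$. Hence one of them is unbounded.
\end{proof}

\section{Identifying the Two Bases}

We now show that additive sequences are nearly geometric. An automaton that compares their sums cannot distinguish a digit word from a suitable shift of it, and this makes the shift almost linear.

\begin{lemma}\label{geometric}
Every word presentation has additive sequences of the forms $e\gamma^{-k}$ and $\alpha\beta^k+o(1)$, where $e,\alpha>0$ and $\beta,\gamma$ are Pisot numbers.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{ratios} to either sequence of Theorem~\ref{additive}, in the presentation grouped according to its pace. We obtain a positive additive sequence $f$ whose successive ratios, or their inverses, lie in $[2,C]$ for an integer $C$.

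The finite words with $|a_k|\le2C+2$ and $\sum a_kf_k\ge0$ form a regular language. A deterministic automaton for it repeats a state while reading initial zeros. After dropping initial terms of $f$, there is therefore $j\ge1$ such that $\sum a_kf_k\ge0$ if and only if $\sum a_kf_{k+j}\ge0$, for all finite words over these digits. Applying this to $\pm a$ with $2$ added to the digit of index $n$, we get, for finite words with $|a_k|\le2C$,
\begin{equation}\label{transfer}
\Bigl|\sum_ka_kf_k\Bigr|\le2f_n\quad\Longrightarrow\quad\Bigl|\sum_ka_kf_{k+j}\Bigr|\le2f_{n+j}.
\end{equation}

Suppose first that $f$ decreases. Each $x\in[0,f_0]$ has greedy digits $0\le a_k(x)\le C$ with $0\le x-\sum_{k\le n}a_k(x)f_k<f_n$ for all $n$. Put $\sigma(x)=\sum_ka_k(x)f_{k+j}$. Apply (\ref{transfer}) to the truncation at $n$ of $a(x)+a(y)-a(x+y)$, and let $n\to\infty$. This gives $\sigma(x+y)=\sigma(x)+\sigma(y)$ whenever $x+y\le f_0$. Since $\sigma$ is nonnegative, it is linear. As $\sigma(f_k)=f_{k+j}$, we obtain $f_{jk}=f_0\gamma^{-k}$ for some $\gamma>1$. The condition $\sum a_k\gamma^{-k}>0$ on finite words is then regular for every digit bound. Reversing the words and using Lemma~\ref{criterion}, we see that $\gamma$ is a Pisot number.

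Suppose now that $f$ increases. Each $x\ge0$ has finitely supported greedy digits $0\le a_k(x)\le C$ with $0\le x-\sum_ka_k(x)f_k<f_0$. Define $\sigma$ by the same formula. Then (\ref{transfer}) with $n=0$ gives
\[
|\sigma(x)+\sigma(y)-\sigma(x+y)|\le2f_j.
\]
As in Hyers's theorem~\cite{Hye41}, the limit of $2^{-n}\sigma(2^nx)$ exists, is additive, and is within $2f_j$ of $\sigma(x)$. Being nonnegative, it equals $\beta x$ for some $\beta$.

Since $f_{k+1}\ge2f_k$, the greedy digits of a finite sum $\sum_{k\in X}f_k$ form the characteristic word of $X$. Hence
\[
\Bigl|\sum_{k\in X}(f_{k+j}-\beta f_k)\Bigr|\le2f_j
\]
for every finite $X$. It follows that $f_{k+j}-\beta f_k\to0$, and that $\beta\ge2$. The additive sequence $g_k=f_{jk}$ thus satisfies $g_{k+1}-\beta g_k\to0$. Summing the geometric series gives $g_k=\alpha\beta^k+o(1)$, and $\alpha>0$ because $g_k\to\infty$.

For a fixed finite word $a$ and $n\to\infty$, we have
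\[
\sum_ka_kg_{k+n}=\alpha\beta^n\sum_ka_k\beta^k+o(1).
\]
So $\sum a_k\beta^k>0$ exactly when, for all large $n$, the word $0^na$ belongs to the regular language $\{a':\sum a'_kg_k\ge1\}$. This says that $a$ is accepted from every state on the cycle that a deterministic automaton for this language reaches by reading zeros. It is thus a regular condition for every digit bound, and $\beta$ is a Pisot number by Lemma~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) was proved with Lemma~\ref{sign}, and (3) follows from (2) by Theorem~\ref{trees}.

For (2), take the sequences $e\gamma^{-k}$ and $g_k=\alpha\beta^k+o(1)$ of Lemma~\ref{geometric}. By passing to subsequences, which replaces $\beta$ and $\gamma$ by powers, we give them the same pace. By grouping letters, we make this pace $1$.

For a large enough digit bound, the regular set of words $b$ with $e\sum b_k\gamma^{-k}=1$ is nonempty. It has an ultimately periodic element, so $e\in\Q(\gamma)$. By Lemma~\ref{sign}, the relation $\sum b'_k\gamma^{-k}=e\sum b_k\gamma^{-k}$ is then regular for all digit bounds. Hence $(\gamma^{-k})$ is itself additive with pace~$1$. Consequently, every $\nu$-regular number and every bounded $\nu$-regular sequence is also regular in the system $(\gamma,\gamma,(\gamma^k))$, and Lemma~\ref{seq} applies to it. In particular, each $g_k$ lies in $\Q(\gamma)$.

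Let $P$ be the minimal polynomial of $\beta$. The sequence $f=P(S)g$ is regular and tends to $0$. By Lemma~\ref{seq}, there are $p$ and $r_0$ such that $f_{r+pk}=e_r\gamma^{-pk}$, with $e_r\in\Q(\gamma)$, for all $r\ge r_0$. Let $\tilde P$ be the minimal polynomial of $\beta^p$, and write $\tilde P(t^p)=R(t)P(t)$ with $R\in\Q[t]$. The sequence $\tilde g_k=g_{r_0+pk}$ satisfies
\[
(\tilde P(S)\tilde g)_k=(R(S)f)_{r_0+pk}=c\,\gamma^{-pk}
\]
for some $c\in\Q(\gamma)=\Q(\gamma^p)$. So $(\beta^p,\gamma^p,\tilde g)$ is a Pisot system whose two sequences of weights are additive with pace $p$. By Lemma~\ref{identify}, it is equivalent to $\nu$.

For (4), we may assume that $\Z$ is regular in a Pisot system $(\beta,\gamma,g)$. The fractional parts of the $g_k$ then form a bounded regular sequence. By Lemma~\ref{seq}, there are $r$, $p$ and $e'\in\Q(\gamma)$ such that $h_k=g_{r+pk}-e'\gamma^{-pk}$ is constant modulo~$1$. The sequence $h'=(S-1)h$ is integer-valued, unbounded, and additive with pace $p$.

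With $\tilde P$ again the minimal polynomial of $\beta^p$, the sequence $\tilde P(S)h'$ is an integer-valued multiple of $(\gamma^{-pk})$, so it vanishes. The rational sequences annihilated by $\tilde P(S)$ form a vector space of dimension one over the field $\Q[t]/(\tilde P)$. Hence $(\Tr(\beta^{pk}))_k$ is a rational combination of shifts of $h'$, and is additive with pace $p$. Lemma~\ref{identify} completes the proof.
\end{proof}

\section{The Maximal Theories and their Properties}

\subsection{Comparing Pisot Systems}

We complete the classification by showing that no Pisot system is strictly more expressive than another.

\begin{theorem}\label{compare}
For Pisot systems $\rho=(\beta,\gamma,g)$ and $\rho'=(\beta',\gamma',g')$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every $\rho'$-regular relation is $\rho$-regular.
\item[(ii)] The systems are equivalent.
\item[(iii)] There are $p,p'\ge1$ and unbounded sequences $h\in V(\rho)$ and $h'\in V(\rho')$ such that $\gamma^p=\gamma'^{\,p'}$ and $h_{pk}=h'_{p'k}$ for all $k$.
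\end{enumerate}
\end{theorem}

\begin{proof}
Assume (iii). As in the preceding proof, $(\beta^p,\gamma^p,(h_{pk})_k)$ is a Pisot system. By Lemma~\ref{identify}, it is equivalent to both $\rho$ and $\rho'$. This gives (ii), which implies (i).

Assume (i). The set of pairs $(\gamma'^{-k},g'_k)$ is then $\rho$-regular. Let $k(n)$ be the least $k$ with $\gamma'^{-k}\le\gamma^{-n}$. The sequences $\gamma'^{-k(n)}$ and $g'_{k(n)}$ are $\rho$-regular, and we apply Lemma~\ref{seq} to both with common values of $r$ and $p$. The first tends to $0$, so $\gamma'^{-k(r+pi)}=e'\gamma^{-pi}$. Thus $\gamma^p=\gamma'^{\,p'}$ for some $p'\ge1$, and $k(r+pi)=k(r)+p'i$.

With $h'=S^{k(r)}g'$, the second sequence gives $h'_{p'i}=e+h_{pi}$ for some $h\in V(\rho)$. The sequences $(h'_{p'i})_i$ and $(h_{pi})_i$ are annihilated by a common polynomial in $S$ that does not vanish at $1$. Hence $e=0$, and (iii) holds.
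\end{proof}

In the next statement, expansions are compared by inclusion of their sets of relations.

\begin{corollary}
An expansion of $\langle\R,+,\le,1\rangle$ is tree-automatic if and only if it is word-automatic, and it then has an injective word presentation. Every such expansion is contained in a maximal one, and the maximal ones are exactly the expansions by all regular relations of a Pisot system. Those that contain $\Z$ correspond to the pairs $(\beta,\gamma)$ of Pisot numbers, two pairs being identified when $(\beta^p,\gamma^p)=(\beta'^{\,p'},\gamma'^{\,p'})$ for some $p,p'\ge1$.
\end{corollary}

\begin{proof}
To make a Pisot system injective, keep for each number the codes in which $a$ vanishes from the earliest possible position on. They form a closed set, and we keep its lexicographically least element. This choice is regular.

If $g_k=\Tr(\beta^k)$, then $\rho(a,b)\in\Z$ exactly when $\rho(0,b)$ is one of finitely many integers, so $\Z$ is regular. For two such systems, condition (iii) implies $\beta^p=\beta'^{\,p'}$ by comparing growth rates. Conversely, common powers give (iii) with $h=g$ and $h'=g'$. The rest follows from Theorems~\ref{main} and~\ref{compare}.
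\end{proof}

\subsection{The Exceptional Systems}

If $P(\gamma^{-1})\ne0$, the right-hand side of (\ref{rec}) can be removed by subtracting a multiple of $\gamma^{-k}$ from $g_k$, which leaves $V(\rho)$ unchanged. Suppose instead that $\gamma^{-1}$ is a conjugate of $\beta$. All its other conjugates have modulus greater than $1$, so $P$ is quadratic. Since $\gamma$ and $\gamma^{-1}$ are both algebraic integers, the product $\beta\gamma^{-1}$ of the roots of $P$ is $1$. Thus $\beta=\gamma$ is a quadratic unit of norm~$1$.

In this case the right-hand side is needed. For $c\in\Q(\beta)$, the weights
\[
g_k=\beta^k+c\,k\,\beta^{-k}
\]
define a Pisot system $\rho_c$. The space $V(\rho_c)$ consists of the sequences
\[
x\beta^k+c\,\bar x\,k\beta^{-k}+e\beta^{-k}\qquad(x,e\in\Q(\beta)),
\]
where $\bar x$ is the conjugate of $x$. The unbounded ones are those with $x\ne0$. By Theorem~\ref{compare}, the systems $\rho_c$ are pairwise inequivalent. For $c\ne0$, the same theorem shows that $\rho_c$ is not equivalent to any Pisot system whose weights are sums of geometric sequences. In particular, $\Z$ is regular in $\rho_0$, since $\Tr(\beta^k)=\beta^k+\beta^{-k}$, but in no other $\rho_c$.

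\subsection{Consequences for Decision Procedures}

The classification reduces questions about all possible encodings to short calculations.

\begin{corollary}
The following hold for word and tree presentations alike.
\begin{enumerate}
\item[(a)] For a bounded set $X\subseteq\R^d$, the structure $\langle\R,+,\le,1,X\rangle$ is automatic if and only if $X$ is recognized by a B\"uchi automaton in some Pisot base.
\item[(b)] The numbers definable without parameters in an automatic expansion of $\langle\R,+,\le,1\rangle$ lie in a single number field.
\item[(c)] The structure $\langle\R,+,\le,1,x\mapsto\lambda x\rangle$ is automatic if and only if $\lambda$ is algebraic.
\item[(d)] For $\theta>1$, the structure $\langle\R,+,\le,1,\theta^{\Z}\rangle$ is automatic if and only if $\theta$ is a Pisot number.
\end{enumerate}
\end{corollary}

\begin{proof}
With enough digits, the numbers in a bounded set have codes with $a=0$. This gives (a). Part (b), and hence necessity in (c), follows from Lemma~\ref{seq}. Conversely, every real number field is generated by a Pisot number $\gamma$~\cite{Sal63}. In $\rho=(\gamma,\gamma,(\gamma^k))$, the sequences $(\lambda\gamma^k)$ and $(\lambda\gamma^{-k})$ lie in $V(\rho)$ for every $\lambda\in\Q(\gamma)$, so multiplication by $\lambda$ is regular.

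For (d), suppose that $\theta^{\Z}$ is regular in $(\beta,\gamma,g)$. The argument of Theorem~\ref{compare}, applied to the largest power of $\theta$ not exceeding $\gamma^{-n}$, gives $\theta^{p'}=\gamma^p$. As $\theta$ is definable, it lies in $\Q(\gamma)$. It is therefore an algebraic integer whose other conjugates have modulus less than $1$. For the converse, use $(\theta,\theta,(\theta^k))$.
\end{proof}

For instance, no encoding can add to linear arithmetic multiplication by $\pi$, the powers of $3/2$, or the restriction of $2^x$ to $[0,1]$.

Finally, the topological argument of~\cite{BJW} applies to every system in the list. Write $a$ as a finite word followed by padding. The valid codes then form the intersection of an open and a closed set, and $\rho$ is continuous on them. A relation in the class $F_\sigma\cap G_\delta$ therefore has its set of codes in that class. If the relation is regular, this set is accepted by a weak deterministic automaton~\cite{SW74,MS97}. All relations definable in $\langle\R,\Z,+,\le\rangle$ are in $F_\sigma\cap G_\delta$~\cite[Theorem 3.1]{BJW}. So every word presentation of that structure is equivalent to one in which all its definable relations have weak deterministic automata.

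\section{Conclusions}

The definition of an automatic presentation leaves a great deal of freedom, but addition and order on the reals remove almost all of it. For mixed real and integer arithmetic, all that remains is to choose a Pisot number for the integer part and another for the fractional part. Without the integers there is also a choice of weights, and quadratic units give rise to the exceptional systems. Trees, discontinuous encodings and redundant codes make no further relation available.

The proof gives no bound on the size of the conversion from a given word presentation to its Pisot system. The conversion can nevertheless be found by enumeration, since one can decide whether a candidate automaton defines a map that preserves addition, order and~$1$. It would be useful to know whether some presentations are much more succinct than the equivalent Pisot systems. The order is also essential to our arguments, and the presentations of the group $\langle\R,+\rangle$ alone are not classified here.

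\end{document}
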